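\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{On the negative spectrum of the partial theta function:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{nota}[tm]{Notation}
\begin{document}
\maketitle

\begin{abstract}
Let $\theta(q,x):=\sum_{j=0}^{\infty}q^{j(j+1)/2}x^j$. Kostov showed that, as
$q$ goes from $0$ to $-1$, the real zeros of $\theta(q,.)$ merge in pairs at a
sequence of values $\bar q_k$, the double zeros $\bar y_k$ being alternately
negative and positive. We give a short proof of his theorem, valid for all $k$
and free of machine computation. The Jacobi triple product confines the real
zeros to explicit intervals, and Sturm's argument for the heat equation shows
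that no interval contains more than two of them. The same proof gives
$|\bar y_k|\to e^{\pi/2}$ and $\bar q_k=-1+\pi/(4k)+o(1/k)$. The last formula
corrects the one stated previously.
\end{abstract}

\section{Introduction}

For $|q|<1$ the {\em partial theta function}
$\theta(q,x):=\sum_{j=0}^{\infty}q^{j(j+1)/2}x^j$ is entire in $x$. Its name
recalls that summing over all $j\in\mathbb{Z}$ would give a Jacobi theta
function. It occurs in Ramanujan's $q$-series (see \cite{Wa}), in combinatorics
and statistical physics (see \cite{So}), and in the
Hardy--Petrovitch--Hutchinson problem on polynomials with only real roots
(see \cite{KoSh}).

\begin{defi}
The {\em spectrum} of $\theta$ consists of those $q$ for which $\theta(q,.)$
has a zero of multiplicity at least $2$.
\end{defi}

For $q\in(0,1)$, multiple real zeros occur along a sequence
$\tilde q_1<\tilde q_2<\cdots$ with $\tilde q_k=1-\pi/(2k)+o(1/k)$, and one
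pair of real zeros is lost at each of these values, see \cite{KoSh},
\cite{Ko1} and \cite{Ko2}. Kostov \cite{Ko} treated the case $q\in(-1,0)$ by
writing $\theta$ in terms of two partial theta functions with parameter $q^4$.
His proof relies on the theory for positive $q$, on the separation of the zeros
for $|q|\leq 0.108$ (see \cite{Ko3}) and on a summation theorem of Katsnelson
\cite{Ka}. Some of its conclusions hold only for large $k$. He removed this
restriction in \cite[Theorem~7]{Ko7}, with the help of bounds for the real
zeros which are established partly by computer.

Here the case $q\in(-1,0)$ is treated directly, without any of these results.
Sections~\ref{secinf}, \ref{secmain} and \ref{secas} contain the proofs of the
three theorems below.

\begin{tm}\label{inftm}
If $q\in(-1,0)$, then each of the two real half-axes contains infinitely many
zeros of $\theta(q,.)$.
\end{tm}

\begin{tm}\label{maintm}
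There is a sequence $\bar q_k\in(-1,0)$, $k\geq1$, with limit $-1$ and with the
following properties.

(1) For $q\in(-1,0)$, a multiple real zero of $\theta(q,.)$ exists if and only
if $q$ is one of the numbers $\bar q_k$. For $q=\bar q_k$ there is exactly one
such zero $\bar y_k$, and it is double.

(2) If $k$ is odd, then $\bar y_k$ is the largest negative zero of
$\theta(\bar q_k,.)$ and a point of local minimum. If $k$ is even, then it is
the second smallest positive zero and a point of local maximum.

(3) The inequality $\bar q_{k+1}<\bar q_k$ holds for all $k\geq1$.

(4) Set $\bar q_0:=0$. For all $k\geq0$ and $q\in[\bar q_{k+1},\bar q_k)$, the
non-real zeros of $\theta(q,.)$, counted with multiplicity, form exactly $k$
conjugate pairs.
\end{tm}

\begin{tm}\label{astm}
As $k\to\infty$, $\bar q_k=-1+\pi/(4k)+o(1/k)$ and $|\bar y_k|\to e^{\pi/2}$.
\end{tm}

\begin{rems}
(1) These are Theorems 3, 4 and 6 of the arXiv version of \cite{Ko}, with the
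improvement of \cite{Ko7} and with two corrections. First, for even $k$ the
positive number $\bar y_k$ is listed there among the negative zeros, which is a
misprint. Second, the asymptotic formula is printed there as
$\bar q_k=1-(\pi/8k)+o(1/k)$. Besides the sign, the constant has to be changed.
The argument of \cite{Ko} matches $|\bar q_k|$ with $\tilde q_k^{1/4}$, whereas
each $\tilde q_k$ accounts for two coalescences, one on each half-axis. The
values tabulated in \cite{Ko} and \cite{Ko8} illustrate this:
$$|\bar q_1|\approx0.727<\tilde q_1^{1/4}\approx0.746<|\bar q_2|\approx0.784~,
\qquad
|\bar q_3|\approx0.842<\tilde q_2^{1/4}\approx0.848<|\bar q_4|\approx0.861~.$$

(2) Several of the tools come from Kostov's papers. He compares $\theta$ with
the triple product in \cite{Ko5}, and separates the zeros by circles in
\cite{Ko6}. The points $-q^{-j}$ serve to locate the real zeros in \cite{Ko7}
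and \cite{Ko8}. The substitutions $y\mapsto y/q$ and $y\mapsto y/q^3$ in
Proposition~\ref{order} are taken from \cite{Ko}, where a differential equation
for $\theta$ is also used to exclude the birth of real zeros. For $q>0$ he
obtains the asymptotics by comparison with a theta constant, see \cite{Ko2} and
\cite{Ko4}. Lemma~\ref{sturm} is a special case of a theorem of Sturm
\cite{St}, see also \cite{Ang}, and we include its classical proof.

(3) Two things shorten the proof. We count the zeros in explicit intervals
instead of following individual zeros. And a single estimate, (\ref{key})
below, supplies both the asymptotics and the bound needed for small $k$. Apart
from the theorems of Hurwitz and Rouch\'e and the argument principle, we quote
only the triple product identity and the fact that the roots of a Hermite
polynomial are real and simple.
\end{rems}

\section{Basic properties of $\theta$}

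From now on $q=-v$ and $v=e^{-t}\in(0,1)$. Zeros are counted with multiplicity.
We write $\theta(x)$ for $\theta(q,x)$ and set
$$f(x):=x\theta(x)=\sum_{j\geq1}q^{j(j-1)/2}x^j~.$$
The series shows that
\begin{equation}\label{FE}
\theta(x)=1+qx\,\theta(qx)~.
\end{equation}
The Jacobi triple product (see \cite[Theorem~2.8]{An}) states that for $z\neq0$
\begin{equation}\label{JTP}
H(z):=\sum_{j\in\mathbb{Z}}q^{j(j-1)/2}z^j
=(1+z)\prod_{m\geq1}(1-q^m)(1+q^mz)(1+q^m/z)~.
\end{equation}
Let $x=q^{-n}z$ with $n\geq0$. We shift the summation index by $n$ and note
that the terms with $j\leq0$ in $H(x)$ add up to $\theta(1/x)$. This gives
\begin{align}
f(x)&=q^{-n(n+1)/2}z^n\sum_{j>-n}q^{j(j-1)/2}z^j\label{shift}\\
&=q^{-n(n+1)/2}z^nH(z)-\theta(1/x)~.\label{basic}
\end{align}
In particular $H(1)=2\theta(1)$. We set
$$\psi:=\theta(1)=\prod_{m\geq1}(1-q^m)(1+q^m)^2>0~,\qquad
\lambda:=\log(1/\psi)~.$$

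\begin{lm}\label{sturm}
Let $J$ be a bounded real interval whose endpoints depend continuously on
$v\in(0,1)$ and are never zeros of $\theta$. Let $N(v)$ be the number of zeros
of $\theta$ in $J$. Then $N$ is non-increasing and continuous from the left. It
has a jump at $v_*$ if and only if $J$ contains a multiple zero for $v=v_*$.
\end{lm}

\begin{proof}
Let $x_*\in J$ be a zero of multiplicity $m$ for $v=v_*$. Since $\theta(0)=1$,
we have $x_*\neq0$. The function
$$u(\tau,s):=\theta(-v_*e^{\tau},x_*e^{s-\tau/2})
=\sum_{j\geq0}(-v_*)^{j(j+1)/2}x_*^j\,e^{j^2\tau/2+js}$$
is holomorphic near $(0,0)$ and satisfies $2u_{\tau}=u_{ss}$. Hence
$$u=\sum_{a,b\geq0}c_{2a+b}\frac{(\tau/2)^as^b}{a!\,b!}~,\qquad
c_j:=\partial_s^ju(0,0)~,$$
where $c_0=\cdots=c_{m-1}=0\neq c_m$. As $\varepsilon\to0$ in $\mathbb{C}$, it
follows that, locally uniformly in $z$,
$$\varepsilon^{-m}u(-\varepsilon^2,\varepsilon z)\longrightarrow
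c_m\sum_{2a+b=m}\frac{(-1/2)^az^b}{a!\,b!}=\frac{c_m}{m!}He_m(z)~.$$
The Hermite polynomial $He_m(z)=(-1)^me^{z^2/2}(d/dz)^me^{-z^2/2}$ has $m$
distinct real roots $h_1,\ldots,h_m$, by Rolle's theorem. By Hurwitz's theorem
the $m$ zeros of $u(-\varepsilon^2,.)$ near $0$ are $\varepsilon(h_j+o(1))$.

For $v<v_*$ the number $\varepsilon$ is real, and these $m$ zeros are real
because the limit changes sign at each $h_j$. For $v>v_*$ the number
$\varepsilon$ is purely imaginary. Then some of the zeros are non-real if
$m\geq2$, while a simple zero stays real by symmetry under conjugation.

For $v$ near $v_*$, every zero in $J$ arises in this way from some $x_*$. Thus
$N(v)=N(v_*)$ just to the left of $v_*$. Just to the right we have
$N(v)\leq N(v_*)$, with strict inequality exactly when some $x_*$ is multiple.
As $v_*$ is arbitrary, $N$ is non-increasing.
\end{proof}

\begin{lm}\label{bounds}
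(1) One has $0<\theta\leq1$ on $[0,1]$ and $1\leq\theta\leq2$ on $[-1,0]$.

(2) One has $H(v)=H(1/v)=0$, and $0<H(z)\leq(1+z)\psi$ for $z\in(v,1/v)$.

(3) One has $\lambda>3/(4t)-3/4$, and $t\lambda\to\pi^2/8$ as $t\to0$.
\end{lm}

\begin{proof}
(1) The values $\theta(0)=1$ and $\theta(1)=\psi$ are positive. For small $v$
the function $\theta$ is close to $1$ on $[0,1]$. By Lemma~\ref{sturm} it is
therefore positive on $[0,1]$ for every $v$. Equation (\ref{FE}) now gives, in
this order, $\theta\geq1$ on $[-1,0]$, $\theta\leq1$ on $[0,1]$ and
$\theta\leq2$ on $[-1,0]$.

(2) In (\ref{JTP}) the factor with $m=1$ vanishes for $z=v^{\pm1}$, and all
factors are positive for $z\in(v,1/v)$. Set $w:=z+1/z-2\geq0$. For both
parities of $m$ one has $q^m/(1+q^m)^2\leq q^m$. Hence
$$\frac{H(z)}{(1+z)\psi}=\prod_{m\geq1}\Bigl(1+\frac{wq^m}{(1+q^m)^2}\Bigr)
\leq\exp\Bigl(w\sum_{m\geq1}q^m\Bigr)=e^{-wv/(1+v)}\leq1~.$$

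(3) Expanding the logarithms of the factors of $\psi$ and summing over $m$, we
get
$$\lambda=\sum_{r\geq1}\frac{1+2(-1)^r}{r}\cdot\frac{q^r}{1-q^r}
=\sum_{r\ {\rm odd}}\frac{1}{r(e^{rt}+1)}
+\sum_{r\ {\rm even}}\frac{3}{r(e^{rt}-1)}~.$$
All terms are positive. The one with $r=2$ equals $\frac34(\coth t-1)$, which
exceeds $\frac34(1/t-1)$. After multiplication by $t$, the $r$th term is at
most $3/r^2$. It tends to $0$ for odd $r$ and to $3/r^2$ for even $r$. So
$t\lambda\to3\sum_{r\ {\rm even}}r^{-2}=\pi^2/8$.
\end{proof}

\begin{lm}\label{count}
Let $n\geq1$. The disk $|x|<v^{-n+1/2}$ contains exactly $n-1$ zeros of
$\theta$ in each of the following cases:

(i) $n$ is fixed and $v$ is small enough;

(ii) $v$ is fixed and $n$ is large enough.
\end{lm}

\begin{proof}
The boundary of the disk corresponds to the circle $|z|=v^{1/2}$. On this
circle the $j$th term of the sum in (\ref{shift}) has modulus $v^{j^2/2}$. So
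the sum tends uniformly to $1$ in case (i) and to $H$ in case (ii). On the same
circle every factor in (\ref{JTP}) is of the form $1+w$ with $|w|<1$. Hence $H$
does not vanish there and has winding number $0$. In both cases the sum has
winding number $0$ by Rouch\'e's theorem, so $f$ has $n$ zeros in the disk. One
of them is the origin, and the others are the zeros of $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{inftm}}\label{secinf}

\begin{nota}
Set $n_k:=2k+1$ for odd $k$ and $n_k:=2k$ for even $k$. The numbers
$n_1,n_2,\ldots=3,4,7,8,\ldots$ are precisely the integers $n\geq1$ for which
$n(n+1)/2$ is even. Set
$$J_0:=(1,1/v)~,\qquad J_k:=\{q^{-n_k}z~:~v<z<1/v\}\quad(k\geq1)~.$$
Thus $J_k=(-v^{-2k-2},-v^{-2k})$ for odd $k$, and $J_k=(v^{-2k+1},v^{-2k-1})$
for even $k\geq2$. These intervals are disjoint, and on each half-axis they
move away from the origin as $k$ grows.
\end{nota}

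\begin{prop}\label{location}
(1) Every real zero of $\theta$ belongs to one of the intervals $J_k$,
$k\geq0$.

(2) The function $f$ has opposite signs at the endpoints of $J_0$. For
$k\geq1$ it is negative at both endpoints of $J_k$.

(3) If $k\geq1$, $n=n_k$ and $\lambda<n(n+1)t/2$, then $f(q^{-n})>0$, so $J_k$
contains at least two zeros of $\theta$.
\end{prop}

\begin{proof}
There are no zeros in $[-1,1]$ by Lemma~\ref{bounds}, and $f(1)=\psi>0$. Any
real $x$ with $|x|\geq1$ can be written as $q^{-n}z$ with $n\geq0$ and
$z\in[v,1/v]$. By Lemma~\ref{bounds} one has $\theta(1/x)>0$ and $H(z)\geq0$.
Therefore (\ref{basic}) gives $f(x)<0$ whenever $n(n+1)/2$ is odd or
$z=v^{\pm1}$. This proves (1) and (2). For $n=n_k$ and $z=1$, the same formula
gives $f(q^{-n})\geq2e^{n(n+1)t/2-\lambda}-2$, which proves (3).
\end{proof}

For fixed $v$, the hypothesis of part (3) holds for all large $k$. Since $J_k$
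lies on the negative half-axis for odd $k$ and on the positive one for even
$k$, Theorem~\ref{inftm} follows.

\section{Proof of Theorem~\ref{maintm}}\label{secmain}

\subsection{The zeros in the intervals $J_k$}

Let $D_{\ell}$ denote the disk $|x|<v^{-4\ell-3/2}$. It contains
$J_0,\ldots,J_{2\ell}$ and meets no other interval $J_k$. By
Lemma~\ref{count} with $n=4\ell+2$, it contains exactly $4\ell+1$ zeros of
$\theta$ if $\ell$ is fixed and $v$ is small, and also if $v$ is fixed and
$\ell$ is large.

\begin{prop}\label{threshold}
The interval $J_0$ always contains exactly one zero of $\theta$, which is
simple. For each $k\geq1$ there is a number $v_k\in(0,1]$ such that $J_k$
contains
\begin{itemize}
\item exactly two zeros, both simple, if $v<v_k$;
\item one double zero $\bar y_k$ and no other zero if $v=v_k<1$;
\item no zero if $v>v_k$.
\end{itemize}
The function $f$ takes a positive value on $J_k$ if and only if $v<v_k$.
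Moreover, $v_k\to1$.
\end{prop}

\begin{proof}
Let $N_k(v)$ be the number of zeros in $J_k$. By part (2) of
Proposition~\ref{location}, $N_0$ is odd, $N_k$ is even for $k\geq1$, and
Lemma~\ref{sturm} applies to all of them.

Fix $\ell$ and let $v\to0$. Then $t\to\infty$ and $\lambda\to0$, so
$N_1,\ldots,N_{2\ell}\geq2$ by part (3) of Proposition~\ref{location}. But
$N_0+\cdots+N_{2\ell}\leq4\ell+1$, because these zeros lie in $D_{\ell}$. Hence
$N_0=1$ and $N_1=\cdots=N_{2\ell}=2$ for small $v$.

Since $\ell$ is arbitrary, Lemma~\ref{sturm} shows that $N_0\equiv1$, and that
each $N_k$ with $k\geq1$ equals $2$ up to and including some value $v_k$ and
equals $0$ afterwards. (We set $v_k:=1$ if $N_k\equiv2$.) By the same lemma, a
multiple zero occurs in $J_k$ exactly at the jump. As $f$ is negative at the
endpoints of $J_k$, it takes a positive value there exactly when the two zeros
are simple. Finally, for any fixed $v$, part (3) of
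Proposition~\ref{location} gives $v_k>v$ for all large $k$.
\end{proof}

\subsection{In which order do the zeros coalesce?}

\begin{lm}\label{keylm}
Let $k$ be odd and $n=2k+1$. Then $v_k<1$, and for $v=v_k$ one has
\begin{equation}\label{key}
\frac{n(n+1)}{2}\,t\ \leq\ \lambda\ \leq\ \frac{(n+1)(n+2)}{2}\,t+\log2~.
\end{equation}
\end{lm}

\begin{proof}
Suppose that $J_k$ contains a zero $x=q^{-n}z$. Then $x<-1$, so (\ref{basic})
and Lemma~\ref{bounds} give
$$1\leq\theta(1/x)=v^{-n(n+1)/2}z^nH(z)\leq v^{-n(n+1)/2}z^n(1+z)\psi
\leq2v^{-(n+1)(n+2)/2}\psi~.$$
This is the right-hand inequality in (\ref{key}). It fails for small $t$,
because $\lambda\to\infty$ as $t\to0$. Hence $v_k<1$. For $v=v_k$ one has
$f\leq0$ on $J_k$, and the left-hand inequality follows from part (3) of
Proposition~\ref{location}.
\end{proof}

\begin{prop}\label{order}
One has $v_1<v_2<v_3<\cdots<1$.
\end{prop}

\begin{proof}
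Let $k$ be odd, $n=2k+1$ and $v=v_k$. By Lemma~\ref{keylm} it suffices to show
that $v_k<v_{k+1}$ and, if $k\geq3$, that $v_{k-1}<v_k$.

Since $n_{k+1}=n+1$, the point $\bar y_k/q$ belongs to $J_{k+1}$. It is
positive, and $\theta(\bar y_k/q)=1$ by (\ref{FE}). So $f$ takes a positive
value on $J_{k+1}$, which means that $v_k<v_{k+1}$.

Now let $k\geq3$, so that $n\geq7$ and $n_{k-1}=n-3$. We first check that
\begin{equation}\label{half}
(n-3)t\geq1/2~.
\end{equation}
Otherwise $t<1/8$, hence $(n+1)t<1$ and $(n+2)/2<1/(2t)+1/2$. Then part (3) of
Lemma~\ref{bounds} and (\ref{key}) give
$$\frac{3}{4t}-\frac34<\lambda<\frac{1}{2t}+\frac12+\log2~.$$
Thus $1/(4t)<5/4+\log2<2$, which contradicts $t<1/8$.

Suppose that $J_{k-1}$ contains a zero $y$, and set $w:=y/v$. By (\ref{half}),
$$w>v^{-(n-3)}\geq e^{1/2}>13/8>(1+\sqrt5)/2~.$$
Applying (\ref{FE}) three times, we obtain
$$\theta(y/q^3)=1+y/q^2+y^2/q^3=1+(w-w^2)/v<(1+w-w^2)/v<0~.$$
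The point $y/q^3$ is negative and belongs to $J_k$. So $f$ takes a positive
value on $J_k$, which is impossible for $v=v_k$. Hence $J_{k-1}$ contains no
zero, that is, $v_{k-1}<v_k$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{maintm}}

Set $\bar q_k:=-v_k$. All real zeros lie in the intervals $J_k$. Therefore
parts (1) and (3) and the limit $\bar q_k\to-1$ follow from
Propositions~\ref{threshold} and~\ref{order}.

For $v=v_k$, the intervals $J_1,\ldots,J_{k-1}$ contain no zeros and $J_0$
contains one. So $\bar y_k$ is the largest negative zero if $k$ is odd, and the
second smallest positive zero if $k$ is even. On $J_k$ one has
$x\theta(x)\leq0$. Hence $\bar y_k$ is a local minimum of $\theta$ in the first
case and a local maximum in the second. This proves part (2).

Finally, let $q\in[\bar q_{k+1},\bar q_k)$. Then $J_1,\ldots,J_k$ contain no
zeros, and each $J_j$ with $j>k$ contains two. For every large $\ell$ the disk
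$D_{\ell}$ contains $4\ell+1$ zeros, of which $1+2(2\ell-k)$ are real. Exactly
$2k$ of them are thus non-real. The disks $D_{\ell}$ exhaust $\mathbb{C}$, so
part (4) follows.

\section{Proof of Theorem~\ref{astm}}\label{secas}

Write $v_k=e^{-t_k}$. The sequence $t_k$ decreases to $0$. Multiply (\ref{key})
by $t=t_k$ and let $k\to\infty$ through odd values. By part (3) of
Lemma~\ref{bounds},
$$(n_kt_k)^2/2\to\pi^2/8~,\qquad\mbox{that is,}\qquad kt_k\to\pi/4~.$$
Since $t_{k+1}<t_k<t_{k-1}$, the same limit holds for even $k$. Hence
$$\bar q_k=-e^{-t_k}=-1+\pi/(4k)+o(1/k)~.$$
As $\bar y_k\in J_k$, the number $\log|\bar y_k|$ differs from $n_kt_k$ by less
than $t_k$. It therefore tends to $\pi/2$, and the theorem is proved.

\end{document}
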